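\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Existence, invariance and continuation of the Conley index for random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu introduced a Conley index for random homeomorphisms of locally compact spaces. We show that the three statements on which it rests (existence of filtration pairs, independence of the pair, and continuation) are false as stated. We prove replacements that need neither invertibility nor local compactness. The main theorem says that on a Polish ANR, such as a manifold or a separable Banach space, any two filtration pairs for the same random invariant set give index maps whose double suspensions are random shift equivalent up to homotopy. Neither the ANR hypothesis nor the passage to suspensions can be dropped. Existence and continuation hold when a natural isolation time is integrable, and can fail when it is in $L^p$ for every $p<1$. As an application, the origin has a filtration pair for a linear cocycle if and only if no Lyapunov exponent vanishes.
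\end{abstract}

\section{Introduction}

The Conley index attaches to an isolated invariant set a topological object which can be read off from a neighborhood and which survives deformation of the system. It was constructed for flows by Conley \cite{Con}, see also Salamon \cite{Sal}, and for semiflows on noncompact spaces by Rybakowski \cite{Ry}. For maps there are constructions by Robbin and Salamon \cite{Rob}, Mrozek \cite{Mro}, Mrozek and Rybakowski \cite{MR}, Szymczak \cite{Szy} and Morita \cite{Mor}. Franks and Richeson \cite{Fra} describe the index as the shift equivalence class of the map induced on a filtration pair.

Liu \cite{Liu} proposed a version of \cite{Fra} for random homeomorphisms of a locally compact Polish space. The main result there, \cite[Theorem 5.1]{Liu}, asserts that any two random filtration pairs for a random isolated invariant set induce random shift equivalent maps. The paper also asserts that such pairs always exist and that the resulting index has the continuation property. This is the only Conley index for general random dynamical systems known to us. It is used by Chen, Duan and Fu \cite{CDF} and by Alvarenga and Machado \cite{AM}. The nonautonomous index of J\"anig \cite{Jan} is related, but it requires isolation in a topological skew product, which is not available over a measurable base.

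The deterministic proofs use compactness to find one finite time that works for the whole system. In the random case this time depends on the sample and can grow arbitrarily fast along its orbit. We show that the difficulty is real. Theorem 5.1 of \cite{Liu} fails for a random homeomorphism of the plane, and its homotopy version fails on a countable closed subset of the line. Existence and continuation fail for linear maps of the line.

Our purpose is to prove correct statements, and to prove them for arbitrary random continuous maps of a Polish space. We only ask that the neighborhoods have relatively compact images. The main result is Theorem \ref{main}. If the space is an absolute neighborhood retract (ANR), then \emph{any} two filtration pairs for the same set induce maps that are random shift equivalent, up to homotopy, after two suspensions. No integrability, temperedness or ergodicity is assumed. If the two pairs eventually retain the same forward orbits, then the strict equivalence claimed in \cite{Liu} holds, on every Polish space. We also determine exactly which sets have filtration pairs (Theorem \ref{exist}), and we prove continuation with no uniformity in the sample beyond an integrable isolation time (Theorem \ref{cont}). Time is discrete throughout.

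Several ingredients are borrowed. The random notions of filtration pair and shift equivalence are Liu's. Blocks made of $\epsilon$-chains go back to Easton \cite{Eas}, and the passage from blocks to pairs follows \cite{Fra}. The maps of Lemma \ref{transfer} adapt those of \cite{Sal,Rob,Szy}, and a slow drift in the parameter was used for flows by Reineck \cite{Rei}. The main new step is Lemma \ref{cancel}. It replaces the missing uniform time by an ascending chain condition on groups of homotopy classes, combined with Poincar\'e recurrence.

Section 2 fixes notation. Section 3 introduces the isolation time and constructs isolating blocks, and Section 4 treats filtration pairs. The main theorem is proved in Section 5. In Section 6 we define the index and prove its continuation and Wa\.zewski properties. Section 7 relates it to Lyapunov exponents, and Section 8 contains the counterexamples.

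\section{Random dynamical systems}

Let $(\Omega,\mathscr F,\mathbb P)$ be a complete probability space and $\theta$ an invertible, bimeasurable, measure preserving transformation of it. Let $(X,d)$ be a complete separable metric space. Statements involving $\omega$ are understood to hold on a $\theta$-invariant set of full measure.

\begin{definition}
A \emph{random map} of $X$ is a map $\varphi:\Omega\times X\to X$ that is measurable in $\omega$ and continuous in $x$. A family of closed sets $D(\omega)$ is a \emph{random closed set} if $\omega\mapsto d(x,D(\omega))$ is measurable for each $x$. Distances to the empty set are $+\infty$.
\end{definition}

For every random object a subscript denotes a shift of the sample. Thus
\[
D_k=D(\theta^k\omega),\qquad \varphi_k=\varphi(\theta^k\omega,\cdot),\qquad n_k=n(\theta^k\omega),
\]
and the subscript $0$ is often omitted. An \emph{orbit} on an interval of integers is a sequence with $x_{k+1}=\varphi_k(x_k)$. It \emph{lies in $D$ on $I$} if $x_k\in D_k$ for all $k\in I$.

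We use the following facts from \cite[Chapter III]{Cas}.

\begin{proposition}\label{meas}
Let $X'$ be a Polish space. The projection to $\Omega$ of a set $G\in\mathscr F\otimes\mathscr B(X')$ is measurable, and on this projection there is a measurable map with graph in $G$. A family of closed sets $D(\omega)\subset X'$ is a random closed set if and only if its graph is measurable, and if and only if $\{\omega: D(\omega)\cap O\ne\emptyset\}$ is measurable for each open $O$.
\end{proposition}

The sets and conditions below are built from jointly measurable data by countable operations, closures, and quantifiers over Polish spaces such as $X^{\mathbb Z}$. They are therefore measurable. When an integer is chosen for each $\omega$, we take the least nonnegative one with the required property. It is then a \emph{random integer}, that is, a measurable function of $\omega$.

Poincar\'e's recurrence theorem, applied to level sets, gives the next statement.

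\begin{proposition}\label{rec}
If $n$ is measurable with countably many values, then $n_k=n_0$ for infinitely many positive and infinitely many negative $k$. In particular, if $n$ is a random integer, then $\sup_{k>0}(k-n_k)=+\infty$ and $\inf_{k<0}(k+n_k)=-\infty$. If $\epsilon>0$ is measurable, then $\sum_{k\ge0}\epsilon_k=\infty$.
\end{proposition}

\section{Random isolated invariant sets and isolation times}

\begin{definition}
A random closed set $D$ is \emph{admissible} if $\cl\varphi_0(D_0)$ is compact. We write $\Inv_nD$ for the set of points $x_0$ of orbits lying in $D$ on $[-n,n]$, and $\Inv D$ for the set of points $x_0$ of orbits lying in $D$ on $\mathbb Z$.
\end{definition}

Random compact sets are admissible. So are bounded random closed sets in a Banach space, if the maps are completely continuous.

\begin{lemma}\label{comp}
Let $D$ be admissible and $-\infty\le p\le q\le\infty$. Suppose that for each integer $k\in[p-1,q]$ a point $x^j_k\in D_k$ is given for all large $j$, and that $d(\varphi_{k-1}(x^j_{k-1}),x^j_k)\to0$ for each $k\in[p,q]$. Then a subsequence converges termwise on $[p,q]$ to an orbit in $D$. In particular, $\Inv D$ is compact, and any open set containing it contains $\Inv_nD$ for large $n$.
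\end{lemma}

\begin{proof}
The distance from $x^j_k$ to the compact set $\cl\varphi_{k-1}(D_{k-1})$ tends to zero. Take a diagonal subsequence and use continuity. The last sentence is the case $[p,q]=\mathbb Z$.
\end{proof}

\begin{definition}
An admissible set $N$ is an \emph{isolating neighborhood} of $S=\Inv N$ if $S\subset\inte N$. Its \emph{isolation time} is
\[
\tau(\omega)=\min\{n\ge1:\ \Inv_nN(\omega)\subset\inte N(\omega)\},
\]
which is finite by Lemma \ref{comp}. We call $N$ \emph{integrable} if $\mathbb E\tau<\infty$. An admissible set $B$ is an \emph{isolating block} if
\begin{equation}\label{block}
J_0:=\cl\varphi_{-1}(B_{-1})\cap B_0\cap\varphi_0^{-1}(B_1)\subset\inte B_0 .
\end{equation}
\end{definition}

For compact sets and homeomorphisms these are the isolating neighborhoods and blocks of \cite{Liu}. A block has $\tau=1$, and the intersection of two blocks is a block.

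\begin{definition}
Two random closed sets are \emph{forward equivalent} if there is a random integer $n\ge0$ such that every orbit lying in one of them on $[0,\infty)$ lies in the other on $[n,\infty)$.
\end{definition}

This is an equivalence relation. Forward equivalent sets have the same $\Inv$, because $\inf_k(k+n_k)=-\infty$.

\begin{lemma}\label{chain}
An integrable isolating neighborhood $N$ contains an isolating block that is forward equivalent to $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{comp} there is a random $\delta>0$, of the form $1/j$, with the following property. If $x_k\in N_k$ for $-\tau-1\le k\le\tau$ and $d(\varphi_{k-1}(x_{k-1}),x_k)<\delta$ for $|k|\le\tau$, then $d(x_0,X\setminus N_0)\ge\delta$. Since
\[
\sum_{k\in\mathbb Z}\mathbb P(\tau_k\ge|k|)=1+2\,\mathbb E\tau<\infty,
\]
only finitely many $k$ satisfy $\tau_k\ge|k|$. Hence
\[
\epsilon_0:=\min\{\delta_k:\ |k|\le\tau_k\}
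\]
is positive. By construction $\epsilon_k\le\delta_0$ whenever $|k|\le\tau_0$.

Call $(x_k)_{k\in\mathbb Z}$ a \emph{chain} if $x_k\in N_k$ and $d(\varphi_{k-1}(x_{k-1}),x_k)<\epsilon_k$ for all $k$. Let $C$ be the set of the terms $x_0$ of chains, and let $B=\cl C$. The choice of $\epsilon$ gives $B\subset\inte N$.

Let $x$ belong to the set $J_0$ of \eqref{block}. There are $y_{-1}\in C_{-1}$ and $y_1\in C_1$ with $d(\varphi_{-1}(y_{-1}),x)<\epsilon_0$ and $d(\varphi_0(x),y_1)<\epsilon_1$. Every $y$ near $x$ lies in $N_0$ and satisfies the same two inequalities. The past of a chain through $y_{-1}$, the point $y$, and the future of a chain through $y_1$ then form a chain. So $x\in\inte C_0$, and $B$ is a block.

Choose $n$ so that $\Inv_nN$ lies in the open $\epsilon$-neighborhood of $\Inv N$, and then choose $a\ge n_a$. If an orbit $(x_k)$ lies in $N$ on $[0,\infty)$, then $d(x_a,y_a)<\epsilon_a$ for some orbit $(y_k)$ lying in $N$ on $\mathbb Z$. Thus $\dots,y_{a-2},y_{a-1},x_a,x_{a+1},\dots$ is a chain, and $x_k\in B_k$ for all $k\ge a$.
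\end{proof}

\section{Random filtration pairs}

\begin{definition}
Let $L\subset N$ be random closed sets with $N$ admissible, and put
\[
U=N\setminus L,\qquad K=\cl U,\qquad W=(\inte N)\setminus L .
\]
We call $P=(N,L)$ a \emph{filtration pair} for $S=\Inv K$, with \emph{core} $K$, if
\begin{equation}\label{pair}
\cl\varphi_0(K_0)\subset\inte N_1,\qquad \cl\varphi_0(L_0)\cap K_1=\emptyset .
\end{equation}
\end{definition}

Every filtration pair in the sense of \cite{Liu} satisfies this definition. By \eqref{pair} the core is a block, and along any orbit
\begin{equation}\label{step}
x_{k-1}\in K_{k-1}\ \Rightarrow\ x_k\in\inte N_k,\qquad
x_{k+1}\in K_{k+1}\ \Rightarrow\ x_k\notin L_k .
\end{equation}
In particular $S$ lies in the open set $W$.

\begin{lemma}\label{topair}
For each isolating block $B$ there is a filtration pair $(B,L)$ such that every orbit lying in $B$ on $[0,\infty)$ lies in $B\setminus L$ on $[0,\infty)$.
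\end{lemma}

\begin{proof}
The set $J$ of \eqref{block} is compact, so $\eta=\frac12\min\{1,\dist(J,X\setminus B)\}$ is positive. Put
\[
L_0=\cl\{x\in B_0:\ d(\varphi_0(x),X\setminus B_1)<\eta_1\}.
\]
Points of $\cl\varphi_0(K_0)$ are at distance at least $\eta_1$ from $X\setminus B_1$. This gives the first condition in \eqref{pair}. A point of $\cl\varphi_0(L_0)\cap K_1$ would therefore belong to $J_1$. It would also be at distance at most $\eta_1$ from $X\setminus B_1$, which is impossible. Finally, an orbit lying in $B$ on $[0,2]$ has $x_1\in J_1$, and hence $x_0\notin L_0$.
\end{proof}

\begin{remark}\label{regular}
If $B$ is the closure of its interior, then so is this $L$. If in addition $B$ is compact and $\varphi$ is a random homeomorphism, then $(B,L)$ is a filtration pair in the exact sense of \cite{Liu}.
\end{remark}

\begin{theorem}\label{exist}
A random set $S$ has a filtration pair if and only if it has an integrable isolating neighborhood. Every integrable isolating neighborhood $N$ contains a filtration pair whose core is forward equivalent to $N$.
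\end{theorem}

\begin{proof}
The core of a pair has $\tau=1$. The rest follows from Lemmas \ref{chain} and \ref{topair}.
\end{proof}

A \emph{random pointed space} is a family of pointed topological spaces whose underlying sets are the sections of a measurable subset of $\Omega\times X'$, for some Polish $X'$. \emph{Random maps} and \emph{homotopies} between such spaces are pointed, continuous for each $\omega$, and jointly measurable. We write $\simeq$ for homotopy and $\Sigma$ for reduced suspension.

For a pair $P$, let $Y=N/L$ be the quotient of $N\sqcup\{*\}$ that collapses $L\cup\{*\}$. As a set, $Y=U\sqcup\{*\}$. The \emph{index map} $f=\varphi_P:Y_0\to Y_1$ sends $x$ to $\varphi_0(x)$ if $x\in U_0$ and $\varphi_0(x)\in U_1$, and to $*$ otherwise. On $K_0$ it is $\varphi_0$ followed by the quotient map, because $\varphi_0(K_0\cap L_0)\subset N_1\setminus K_1\subset L_1$. On $L_0$ it is constant. Hence it is continuous.

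\begin{lemma}\label{robust}
For each filtration pair $P$ there is a random $\epsilon>0$ with the following property. Let $\psi^t$, $t\in[-1,1]$, be random maps, continuous in $(t,x)$, for which $N$ is admissible and $d(\psi^t_0(x),\varphi_0(x))\le\epsilon_0$ on $N_0$. Then $P$ is a filtration pair for each $\psi^t$, and the index maps $\psi^t_P$ are homotopic.
\end{lemma}

\begin{proof}
Take $\epsilon_0$ smaller than $\dist(\cl\varphi_0(K_0),X\setminus\inte N_1)$ and $\dist(\cl\varphi_0(L_0),K_1)$, both of which are positive by compactness. Then \eqref{pair} persists. The homotopy is induced by $\psi^t_0$ on $K_0$ and is constant on $L_0$.
\end{proof}

\begin{lemma}\label{model}
Let $X$ be an ANR and $P$ a filtration pair. There are a random pointed space $Z$, chosen measurably from a countable list of finite CW complexes, and random maps $\alpha:Y_0\to Z_0$ and $\beta:Z_0\to Y_1$ with $\beta\alpha\simeq f$.
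\end{lemma}

\begin{proof}
Embed $X$ isometrically as a closed subset of a separable Banach space $E$. Let $\rho$ retract an open neighborhood of $X$ onto $X$. The compact sets $C=\cl\varphi_0(K_0)$ and $C'=\cl\varphi_0(K_0\cap L_0)$ lie in the open sets
\[
O=\rho^{-1}(\inte N_1),\qquad O'=\rho^{-1}((\inte N_1)\setminus K_1),
\]
respectively. Choose $\eta=1/j$ so that their open $\eta$-neighborhoods do as well. Cover $C$ by finitely many open $\eta$-balls whose centers $e^i$ belong to a fixed countable dense subset of $E$.

Let $\Gamma$ be the simplicial complex whose simplices are the sets of these balls that have a common point in $C$. Define the subcomplex $\Gamma'$ in the same way from $C'$. There are countably many possible data $(\eta,(e^i),\Gamma,\Gamma')$, and we take the first that works in a fixed enumeration.

Barycentric coordinates proportional to $\max\{0,\eta-\|y-e^i\|\}$ define a map $\kappa:(C,C')\to(|\Gamma|,|\Gamma'|)$. Sending each vertex to its center and extending affinely gives $\iota:(|\Gamma|,|\Gamma'|)\to(O,O')$, and $\|\iota\kappa(y)-y\|<\eta$ on $C$. Put $Z_0=|\Gamma|/|\Gamma'|$. Let $\alpha$ be induced by $\kappa\varphi_0$ on $K_0$ and be constant on $L_0$. Let $\beta$ be induced by $\rho\iota$. The required homotopy is induced by $\rho((1-t)\varphi_0(x)+t\iota\kappa\varphi_0(x))$ on $K_0$ and is constant on $L_0$.
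\end{proof}

\section{Random shift equivalence}

A \emph{system} $(Y,f)$ is a random pointed space with a random map $f:Y_0\to Y_1$. For $a\le b$ put $f_{a,b}=f_{b-1}\cdots f_a:Y_a\to Y_b$.

Let $u\equiv v$ denote one of the three relations
\[
u=v,\qquad u\simeq v,\qquad \Sigma^2u\simeq\Sigma^2v
\]
between random maps. Each is compatible with composition. Given random integers $a,b$ and random maps $u:A\to Y_a$ and $v:A\to Y_b$, write $u\approx v$ if $f_{a,l}u\equiv f_{b,l}v$ for some random integer $l\ge a,b$. We then say that the relation \emph{holds at time} $l$. It also holds at all later times.

\begin{definition}\label{se}
Systems $(Y,f)$ and $(Y',f')$ are \emph{random shift equivalent} if there are random integers $n,n'\ge0$ and random maps $r:Y_0\to Y'_n$ and $s:Y'_0\to Y_{n'}$ with
\begin{equation}\label{four}
r_1f\approx r,\qquad s_1f'\approx s,\qquad s_nr\approx{\rm id},\qquad r_{n'}s\approx{\rm id}.
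\end{equation}
According to the choice of $\equiv$, we say that they are equivalent \emph{strictly}, \emph{up to homotopy}, or \emph{after double suspension}.
\end{definition}

The first relation gives $r_bf_{a,b}\approx r_a$ for $a\le b$. So $u\approx v$ implies $r_au\approx r_bv$, and likewise for $s$. It follows that equivalences can be composed, and each of the three notions is an equivalence relation.

The definition in \cite{Liu} prescribes the times at which the relations hold. The next lemma shows that this makes no difference.

\begin{lemma}\label{same}
The maps in Definition \ref{se} can be chosen so that each relation in \eqref{four} holds at the first time at which both of its sides are defined.
\end{lemma}

\begin{proof}
Suppose that all four relations hold at the random time $m$, and put $\mu(k)=k+m_k$. Write $r_k^l$ and $s_k^l$ for $r_k$ and $s_k$ followed by the system maps up to time $l$. Since $\mu(j)\to\infty$, there is a least $j=R(k)\ge\mu(k)$ with $\mu(j)=\max_{k\le i\le j}\mu(i)$. Replace $r_k,s_k$ by $r_k^{R(k)},s_k^{R(k)}$. This rule commutes with the shift.

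The first two relations hold at time $\max\{R(0),R(1)\}$, since this is at least $\mu(0)$. For the third, put $j=R(0)$ and $l=R(j)$. Then $l\ge\mu(i)$ for all $0\le i\le j$, so
\[
s_j^l\,r_0^j=s_j^lf'_{n,j}r\equiv s_n^lr\equiv f_{0,l}.
\]
The fourth is symmetric.
\end{proof}

For a second filtration pair $P'$ we write $U',K',W',Y',f'$. We first construct maps between $Y$ and $Y'$.

\begin{lemma}\label{transfer}
Let $P,P'$ be filtration pairs for $S$ with $K\subset K'$. Choose a random integer $n\ge1$ with
\begin{equation}\label{window}
\Inv_nK'\subset W\cap W'.
\end{equation}
For an integer $a$ put $p=a-n_a$ and $q=a+n_a$. Define $\chi_a:Y_p\to Y'_q$ by $\chi_a(x_p)=x_q$ if the orbit of $x_p$ lies in $U$ on $[p,a]$ and in $U'$ on $[a,q]$, and by $\chi_a(x_p)=*$ otherwise. Then $\chi_a$ is continuous. So is the map $\chi'_a:Y'_p\to Y_q$ defined with $U$ and $U'$ exchanged.
\end{lemma}

\begin{proof}
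Let $D\subset N_p$ be the set where the orbit condition holds. The orbit of a point of $\cl D$ lies in $K$ on $[p,a]$ and in $K'$ on $[a,q]$. Hence it lies in $K'$ on $[p,q]$, and $x_a\in W_a\cap W'_a$ by \eqref{window}. Together with \eqref{step} this gives
\[
x_p\notin L_p,\quad x_k\in W_k\ \ (p<k\le a),\quad x_k\in W'_k\ \ (a\le k<q),\quad x_q\in\inte N'_q .
\]
These conditions and $x_q\notin L'_q$ characterize $D$. So $D$ is open in $N_p$, and $x_q\in L'_q$ whenever $x_p\in(\cl D)\setminus D$. Thus $\chi_a$ is induced by $x_p\mapsto x_q$ on the closed set $\cl D$, and it is constant on the closed set $N_p\setminus D$, which contains $L_p$. It is therefore continuous. The same argument applies to $\chi'_a$, since the relevant orbits again lie in $K'$ on $[p,q]$.
\end{proof}

The next lemma allows us to cancel an arbitrarily long past, at the price of a fixed delay and two suspensions. It is essential that $\nu$ does not depend on $u$, $v$ or $M$.

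\begin{lemma}\label{cancel}
Let $X$ be an ANR and let $P,P'$ be filtration pairs, possibly equal. There is a random integer $\nu\ge0$ with the following property. Let $k\ge\nu$, $M\ge0$ and $m$ be random integers, and let $u,v:Y_k\to Y'_m$ be random maps with $uf_{-M,k}=vf_{-M,k}$. Then $uf_{0,k}\approx vf_{0,k}$ after double suspension.
\end{lemma}

\begin{proof}
Take $Z,\alpha,\beta$ and $Z',\alpha',\beta'$ from Lemma \ref{model}, and put $g=\alpha_1\beta_0:Z_0\to Z_1$. For $i\le j$,
\begin{equation}\label{inter}
\beta_jg_{i,j}\simeq f_{i+1,j+1}\beta_i,\qquad \beta_jg_{i,j}\alpha_i\simeq f_{i,j+1}.
\end{equation}
Let $Q(\omega)$ be the first complex in the list that equals $Z'_l$ for infinitely many $l>0$. It exists by Proposition \ref{rec}, and it is measurable and $\theta$-invariant.

Let $G_j=[\Sigma^2Z_j,\Sigma^2Q]$ be the abelian group of pointed homotopy classes. The finite complex $\Sigma^2Q$ is simply connected, so its homotopy groups are finitely generated by Serre's theorem \cite{Ser}. Induction on the cells of $Z_j$, using the cofibration exact sequence, shows that $G_j$ is finitely generated. Composition with $\Sigma^2g_{i,j}$ is a homomorphism $g_{i,j}^*:G_j\to G_i$. The increasing chain
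\[
\ker g_{0,0}^*\subset\ker g_{-1,0}^*\subset\ker g_{-2,0}^*\subset\cdots\subset G_0
\]
is therefore constant from some first term $\ker g_{-c,0}^*$ on.

The integer $c(\omega)$ is measurable. Indeed, the pointed maps between two finite complexes form a Polish space in which homotopy classes are open. So the class of $g$ is a measurable function with countably many values. Each kernel is determined by $Q$ and finitely many shifts of this function.

By Proposition \ref{rec} choose $j\ge c_j$, and put $\nu=j+1$. Then
\begin{equation}\label{ker}
\ker g_{i,j}^*=\ker g_{0,j}^*\qquad\text{for all } i\le0 .
\end{equation}
Given $u$ and $v$, choose $l\ge m$ with $Z'_l=Q$. Put
\[
\bar u=\alpha'_l\,f'_{m,l}\,u\,f_{j+1,k}\,\beta_j:Z_j\to Q,
\]
and define $\bar v$ in the same way. The hypothesis and \eqref{inter} give $\bar ug_{-M-1,j}\simeq\bar vg_{-M-1,j}$. Apply \eqref{ker} to $[\Sigma^2\bar u]-[\Sigma^2\bar v]$. It shows that $\Sigma^2(\bar ug_{0,j})$ and $\Sigma^2(\bar vg_{0,j})$ are homotopic for each $\omega$. These are maps between complexes from a countable list, so Proposition \ref{meas} provides a measurable choice of homotopy. Compose with $\Sigma^2\alpha_0$ on the right and $\Sigma^2\beta'_l$ on the left. By \eqref{inter},
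\[
\Sigma^2(f'_{m,l+1}uf_{0,k})\simeq\Sigma^2(f'_{m,l+1}vf_{0,k}).\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\varphi$ be a random map of a Polish space $X$, and let $P$ and $P'$ be filtration pairs for the same set $S$.
\begin{itemize}
\item[(i)] If $X$ is an ANR, then $\varphi_P$ and $\varphi_{P'}$ are random shift equivalent after double suspension.
\item[(ii)] If the cores of $P$ and $P'$ are forward equivalent, then $\varphi_P$ and $\varphi_{P'}$ are strictly random shift equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma \ref{topair} to the block $K\cap K'$. This gives a third pair for $S$ whose core lies in $K\cap K'$. In case (ii) its core is forward equivalent to both $K$ and $K'$. By transitivity we may therefore assume $K\subset K'$. Take $n$, $\chi_a$ and $\chi'_a$ from Lemma \ref{transfer}. The symbol $\approx$ is meant after double suspension in case (i), and strictly in case (ii).

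Call a composition of maps $f_k,f'_k,\chi_a,\chi'_a$ a \emph{mixed map}; the empty composition is allowed. A mixed map from time $p$ to time $q$ imposes at each time $k\in[p,q]$ the condition $x_k\in U_k$, the condition $x_k\in U'_k$, or both. It sends $x_p$ to $x_q$ if all these conditions hold, and to $*$ otherwise.

\smallskip
\emph{Claim.} There is a random integer $\nu\ge0$ such that the following holds. Let each of $(A,f^A)$ and $(B,f^B)$ be one of the two systems, and let $u:A_\nu\to B_q$ and $v:A_\nu\to B_{q'}$ be measurably chosen mixed maps. Then
\begin{equation}\label{claim}
uf^A_{0,\nu}\approx vf^A_{0,\nu}.
\end{equation}

In proving the claim we may assume $q=q'$.

In case (i), let $\nu$ be the largest of the integers given by Lemma \ref{cancel} for the four choices of $A$ and $B$. Take $M\ge k+n_k$ for all $k\in[\nu,q]$. We assert that
\begin{equation}\label{local}
f^B_{q,M}\,u\,f^A_{-M,\nu}=f^B_{q,M}\,v\,f^A_{-M,\nu}.
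\end{equation}
Suppose that one side does not send a given point to $*$. Then its orbit lies in $K'$ on $[-M,M]$. By \eqref{window} it lies in $U\cap U'$ on $[\nu,q]$. Outside $[\nu,q]$ the two sides impose the same conditions, so both send the point to $x_M$. This proves \eqref{local}. Lemma \ref{cancel}, applied to $f^B_{q,M}u$ and $f^B_{q,M}v$, gives \eqref{claim}.

In case (ii), choose $\nu\ge2$ so that every orbit lying in $K'$ on $[1,\infty)$ lies in $K$ on $[\nu-1,\infty)$. By \eqref{step} such an orbit lies in the open set $W\cap W'$ on $[\nu,\infty)$. Lemma \ref{comp} then gives $M\ge q$ such that every orbit lying in $K'$ on $[0,M]$ lies in $W\cap W'$ on $[\nu,q]$. The argument for \eqref{local} now shows $f^B_{q,M}uf^A_{0,\nu}=f^B_{q,M}vf^A_{0,\nu}$. The claim is proved.

\smallskip
By Proposition \ref{rec} choose $a$ with $a-n_a\ge\nu$. Put $q=a+n_a$ and
\[
r=\chi_af_{0,a-n_a}:Y_0\to Y'_q,\qquad s=\chi'_af'_{0,a-n_a}:Y'_0\to Y_q .
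\]
Choose $b$ with $b-n_b\ge\max\{\nu_0,1+\nu_1\}$. The claim, used at $\omega$ and at $\theta\omega$, gives
\[
r\approx\chi_bf_{0,b-n_b},\qquad r_1\approx\chi_bf_{1,b-n_b}.
\]
Hence $r_1f\approx r$. Next, $s_qr=uf_{0,\nu}$ for a mixed map $u$. Comparing $u$ with the identity of $Y_\nu$ in \eqref{claim}, we get $s_qr\approx f_{0,\nu}\approx{\rm id}$. The other two relations in \eqref{four} follow by exchanging the two systems.
\end{proof}

\begin{remark}
If $\Omega$ is a point, then any two cores for $S$ are forward equivalent by Lemma \ref{comp}. So (ii) contains the invariance theorem of \cite{Fra}.

Two steps in \cite{Liu} do not survive the passage to the random case. Lemma 4.3 there chooses $\epsilon(\omega)$ one sample at a time, although the chain neighborhood at $\omega$ depends on all the values $\epsilon(\theta^k\omega)$. Section 5 there enlarges a random integer so that $n(\omega)\ge n(\theta\omega)$. By recurrence such an integer is $\theta$-invariant, and an invariant majorant need not exist.
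\end{remark}

\section{Definition of the Conley index for random maps}

\begin{definition}
Let $N$ be an integrable isolating neighborhood. Its \emph{Conley index} $h(N,\varphi)$ is the random shift equivalence class up to homotopy of $\varphi_P$, where $P$ is any filtration pair whose core is forward equivalent to $N$.

Let $X$ be an ANR and let $S$ have a filtration pair $P$. The \emph{suspended Conley index} $h^{\rm s}(S,\varphi)$ is the class of $\varphi_P$ under equivalence after double suspension. The \emph{homology index} is
\[
CH_*(S,\varphi)(\omega)=\varinjlim_{k\to\infty}\tilde H_*(Y_k;\mathbb Q).
\]
\end{definition}

The indices $h$ and $h^{\rm s}$ are well defined by Theorems \ref{exist} and \ref{main}, and $h(N,\varphi)$ determines $h^{\rm s}(\Inv N,\varphi)$. By Lemma \ref{model},
\[
CH_q\cong\varinjlim\tilde H_q(Z_k;\mathbb Q)\cong\varinjlim\tilde H_{q+2}(\Sigma^2Z_k;\mathbb Q)\cong\varinjlim\tilde H_{q+2}(\Sigma^2Y_k;\mathbb Q).
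\]
A shift equivalence induces an isomorphism of direct limits, so $h^{\rm s}$ determines $CH_*$. The total dimension of $CH_*$ is finite, since $Z_k=Z_0$ for infinitely many $k>0$.

Now let $\varphi^\lambda$, $\lambda\in[0,1]$, be random maps that are continuous in $(\lambda,x)$ for each $\omega$. They define the random map $\Phi(\omega,\lambda,x)=(\lambda,\varphi^\lambda(\omega,x))$ of $[0,1]\times X$. For $\mathbf N\subset[0,1]\times X$ let $N^\lambda$ denote the slice at $\lambda$.

\begin{theorem}[Continuation property]\label{cont}
If $\mathbf N$ is an integrable isolating neighborhood for $\Phi$, then $h(N^\lambda,\varphi^\lambda)$ does not depend on $\lambda$.
\end{theorem}

For $\mathbf N=[0,1]\times N$ with $N$ compact, the hypothesis says that $N$ is isolating for every $\varphi^\lambda$, with isolation times satisfying $\mathbb E\sup_\lambda\tau^\lambda<\infty$.

\begin{proof}
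Restricting $\mathbf N$ to a slice or a closed subinterval does not increase the isolation time. So all the indices are defined, and it suffices to compare $\lambda=0$ with $\lambda=1$.

By Theorem \ref{exist} there is a pair $\mathbf P=(\mathbf B,\mathbf L)$ for $\Phi$ in $\mathbf N$ whose core is forward equivalent to $\mathbf N$. Its slices $P^\lambda=(B^\lambda,L^\lambda)$ satisfy \eqref{pair} for $\varphi^\lambda$. By \eqref{step}, forward orbits in the core of $\mathbf P$ avoid $\mathbf L$. Hence the core of $P^\lambda$ is forward equivalent to $N^\lambda$, and $P^\lambda$ computes $h(N^\lambda,\varphi^\lambda)$.

Take $\epsilon$ from Lemma \ref{robust} for $\mathbf P$. For $t\in[-1,1]$ put
\[
\Psi^t(\omega,\lambda,x)=\bigl(\max\{0,\min\{1,\lambda+t\epsilon(\omega)\}\},\ \varphi^\lambda(\omega,x)\bigr).
\]
The set $\mathbf B$ is admissible for each $\Psi^t$. So $\mathbf P$ is a filtration pair for each $\Psi^t$, and $\Psi^{-1}_{\mathbf P}\simeq\Psi^1_{\mathbf P}$.

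Let $F$ be the index map for $t=1$, and let $f$ be the index map of $P^1$ for $\varphi^1$. The inclusion $i:B^1/L^1\to\mathbf B/\mathbf L$ is a closed embedding, and $Fi=i_1f$. By Proposition \ref{rec} choose $n$ with $\epsilon_0+\dots+\epsilon_{n-1}\ge1$. After $n$ steps the parameter equals $1$, so $F_{0,n}$ takes values in the image of $i_n$. Thus $i$ and $i_n^{-1}F_{0,n}$ form a strict shift equivalence between $f$ and $F$. In the same way the index map for $t=-1$ is strictly equivalent to that of $P^0$ for $\varphi^0$.
\end{proof}

\begin{theorem}[Wa\.zewski property]\label{waz}
Let $P$ be a filtration pair for $S$. For almost every $\omega$ with $S(\omega)=\emptyset$, the map $f_{0,k}$ is constant for large $k$. In particular, on an ANR, $S(\omega)\ne\emptyset$ for almost every $\omega$ with $CH_*(S,\varphi)(\omega)\ne0$.
\end{theorem}

\begin{proof}
The set $\{S=\emptyset\}$ is $\theta$-invariant. On it choose $n$ with $\Inv_nK=\emptyset$, and then $a\ge n_a$. No orbit lies in $K$ on $[0,2a]$, so $f_{0,2a}$ is constant.
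\end{proof}

As an illustration in infinite dimensions we obtain a Leray--Schauder principle.

\begin{corollary}
Let $X$ be a separable Banach space, and let $N$ be admissible for $\varphi$ with $0\in\inte N$. Suppose that $N$ is isolating for each map $\lambda\varphi$, $\lambda\in[0,1]$, and that $\mathbb E\sup_\lambda\tau^\lambda<\infty$. Then almost surely $\varphi$ has an orbit lying in $N$ on $\mathbb Z$.
\end{corollary}

\begin{proof}
The set $[0,1]\times N$ is admissible for $\Phi$. At $\lambda=0$ the pair $(N,\emptyset)$ is a filtration pair with $CH_0=\mathbb Q$. Apply Theorems \ref{cont} and \ref{waz}.
\end{proof}

\section{Relations between the index and Lyapunov exponents}

In this section $\theta$ is ergodic and $\varphi(\omega,x)=A(\omega)x$ on $\mathbb R^d$, where $A$ is invertible and $\log^+\|A^{\pm1}\|$ are integrable. Write $A^{(k)}$, $k\in\mathbb Z$, for the cocycle generated by $A$. We call $A$ \emph{hyperbolic} if no Lyapunov exponent is zero. In that case the multiplicative ergodic theorem \cite{Arn} gives a measurable invariant splitting $\mathbb R^d=E^s\oplus E^u$. Orbits in $E^s$ decay exponentially as $k\to+\infty$, and orbits in $E^u$ do so as $k\to-\infty$. Every nonzero orbit tends to infinity in at least one time direction.

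The next theorem is a measurable counterpart of results of Sacker and Sell \cite{SS} and Selgrade \cite{Sel}. They derive uniform hyperbolicity from isolation of the zero section over a compact minimal or chain recurrent base.

\begin{theorem}\label{lin}
The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is hyperbolic;
\item[(ii)] $\{0\}$ has a filtration pair;
\item[(iii)] some integrable isolating neighborhood contains $0$.
\end{itemize}
In this case $CH_q(\{0\},A)$ is $\mathbb Q$ for $q=\dim E^u$ and zero otherwise.
\end{theorem}

\begin{proof}
Assume (i). By recurrence, a random compact set $D$ is bounded along a sequence of times in each direction. Hence
\begin{equation}\label{zero}
\Inv D\subset\{0\}.
\end{equation}
Use the random norms $\|x^s\|=\sum_{k\ge0}|A^{(k)}x^s|$ on $E^s$ and $\|x^u\|=\sum_{k\le0}|A^{(k)}x^u|$ on $E^u$. On nonzero vectors $A$ strictly decreases the first and strictly increases the second. Choose a random $R>1$ with $\|A_0x^u\|_1<R_1$ whenever $\|x^u\|_0\le1$. Then
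\[
N=\{\|x^s\|\le1,\ \|x^u\|\le R\},\qquad L=N\cap\{\|x^u\|\ge1\}
\]
satisfy \eqref{pair}. With \eqref{zero} this proves (ii).

The space $N/L$ deformation retracts onto the sphere $(N\cap E^u)/(L\cap E^u)$ of dimension $\dim E^u$. The index map preserves these spheres. On them it maps an open ball homeomorphically onto the complement of $*$ and collapses the rest. So it is an isomorphism in homology, which gives the formula for $CH_*$.

Theorem \ref{exist} shows that (ii) implies (iii). Assume (iii), and let $P$ be a filtration pair whose core contains $0$. Its sets are compact, since $A$ is invertible. Choose a bounded random $\gamma>0$ so small that Lemma \ref{robust} applies to $e^{t\gamma}A$, $t\in[-1,1]$, and that $\mathbb E\gamma$ is less than the modulus of every nonzero exponent of $A$.

The exponents of $e^{\pm\gamma}A$ are those of $A$ shifted by $\pm\mathbb E\gamma$, so both cocycles are hyperbolic. By \eqref{zero}, $P$ is a pair for $\{0\}$ for both, and the two index maps are homotopic. By Theorem \ref{main}(i), their homology indices can also be computed from the pairs constructed above. So their unstable dimensions agree. The difference of these dimensions is the multiplicity of zero as an exponent of $A$, which proves (i).
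\end{proof}

For instance, suppose that there is an integrable $T$ with $\max_{|k|\le T(\omega)}|A^{(k)}(\omega)v|>1$ for all unit vectors $v$. Then the unit ball satisfies (iii), so $A$ is hyperbolic.

\section{Several counterexamples}

In all the examples $\Omega=(0,1)^{\mathbb Z}$ carries the completed product of Lebesgue measures, and $\theta$ is the shift. Let $\xi$ be the zeroth coordinate and $m=\lfloor1/\xi\rfloor$. Then $\mathbb P(m\ge j)=1/j$. By the second Borel--Cantelli lemma $m_k\ge2k$ for infinitely many $k>0$, so
\begin{equation}\label{heavy}
\sup_{k\ge0}(m_k-k)=\infty .
\end{equation}

\begin{example}[Existence and continuation need integrability]
On $\mathbb R$ let $\varphi^\lambda(x)=2^{2\lambda-1}x$ and $N=[-\xi,\xi]$. Along any orbit $|x_k|$ is monotone, and $\inf\xi_k=0$ in each time direction. So $N$ is an isolating neighborhood of $\{0\}$ for every $\lambda\in[0,1]$. If both $[1,n]$ and $[-n,-1]$ contain an index $k$ with $\xi_k<\xi_0$, then $\tau^\lambda\le n$ for all $\lambda$. Hence
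\[
\mathbb P\bigl(\sup\nolimits_\lambda\tau^\lambda>n\bigr)\le\frac2{n+1},
\]
and $\sup_\lambda\tau^\lambda\in L^p$ for every $p<1$.

By Theorem \ref{lin}, $\{0\}$ has no filtration pair at $\lambda=1/2$. Its homology index lies in degree $0$ at $\lambda=0$ and in degree $1$ at $\lambda=1$, whichever pairs are used. Thus the existence claim of \cite[Section 4]{Liu} and the continuation theorem \cite[Theorem 6.1]{Liu} fail. Also, $L^1$ cannot be replaced by any $L^p$ with $p<1$ in Theorems \ref{exist} and \ref{cont}.

Continuation can fail even if all the indices exist. Let $\varphi^0(x)=e^{-1}x$, and let $\varphi^\lambda(\omega,x)=\exp(-1+2\lambda^{-1}e^{-\xi/\lambda})\,x$ for $0<\lambda\le1$. This family is continuous in $\lambda$ for each $\omega$. Its exponent is $-1$ at $\lambda=0$ and $1-2e^{-1/\lambda}>0$ otherwise. By \eqref{zero} the interval $[-1,1]$ isolates $\{0\}$ throughout, but the index jumps at $\lambda=0$.
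\end{example}

\begin{example}[Strict equivalence fails in the plane]\label{plane}
Let $\Lambda=\{0\}\cup\{\pm2^j:j\in\mathbb Z\}$. Consider the random homeomorphism
\[
\varphi(\omega,x,z)=\bigl(x/2,\ \max\{z/2,2z\}+2^{m+1}d(x,\Lambda)\bigr)
\]
and the rectangles
\[
B=[-3\cdot2^{-m},3\cdot2^{-m}]\times[-1,1],\qquad B'=[-3,3]\times[-1,1].
\]
We have $d(3\cdot2^{-m},\Lambda)=2^{-m}$ and $d(3,\Lambda)=1$. So the vertical sides and the top of either rectangle are mapped into $\{z>1\}$. The whole rectangle is mapped into $\{z\ge-1/2\}$. Hence both are blocks. An orbit lying in $B'$ on $\mathbb Z$ has $x=0$, and then $z=0$. Lemma \ref{topair} and Remark \ref{regular} give pairs $P=(B,L)$ and $P'=(B',L')$ for the origin in the sense of \cite{Liu}.

Let $V\subset Y$ and $V'\subset Y'$ be the sets of points that are never mapped to $*$. These are the points whose forward orbits lie in $B$ and in $B'$, respectively. A forward orbit in $B$ satisfies $|x|\le3\cdot2^{k-m_k}$ for all $k\ge0$. A forward orbit in $B'$ satisfies $2^{m_k+1-k}d(x,\Lambda)\le3/2$ for all $k\ge0$. By \eqref{heavy},
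\[
V=\{0\}\times[-1,0],\qquad V'=(\Lambda\cap[-3,3])\times[-1,0].
\]
Suppose that $r,s$ form a strict shift equivalence. By \eqref{four} they map $V$ into $V'$ and $V'$ into $V$. Since $V$ is connected and $r_{n'}s\approx{\rm id}$, some $f'_{0,l}$ maps $V'$ into a connected subset of $V'$. But its image contains $(0,0)$ and $(2^{-l},0)$, which lie in different components. Hence \cite[Theorem 5.1]{Liu} is false.
\end{example}

\begin{example}[The ANR hypothesis is needed]
Let $X=\Lambda$, a locally compact Polish space, and let $\varphi(x)=x/2$. The sets $B=\Lambda\cap[-3\cdot2^{-m},3\cdot2^{-m}]$ and $B'=\Lambda\cap[-3,3]$ are compact and open, so they are blocks for $\{0\}$. Lemma \ref{topair} again gives pairs in the sense of \cite{Liu}. The sets $L$ and $L'$ are compact and miss $0$, so they consist of finitely many isolated points.

Thus $Y$ and $Y'$ are countable metrizable spaces with isolated base points. The group $\tilde H_2(\Sigma^2Y;\mathbb Q)\cong\tilde H_0(Y;\mathbb Q)$ has the points of $U$ as a basis, and similarly for $Y'$. The direct limit has as a basis the tails of the orbits that are never mapped to $*$. By \eqref{heavy} there is one such tail for $B$, whereas there are infinitely many for $B'$. So the index maps are not equivalent, even after double suspension. In particular the homotopy index of \cite[Definition 6.1]{Liu} depends on the pair.
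\end{example}

\begin{example}[Suspension is needed]
We construct a random map of a compact polyhedron, and two filtration pairs for the same set, whose index maps are not equivalent up to homotopy. The standard facts on homotopy groups used here can be found in \cite{Whi}.

\emph{(1) A finite complex with unbounded torsion.} In $S^1\vee S^2\vee S^2$ let $t$ generate $G=\pi_1$, and let $a,b$ be the classes of the two $2$-spheres. Attach $3$-cells along $ta-2a$ and $2tb-b$. The universal cover is homotopy equivalent to a wedge $M\vee M'$ of simply connected complexes with $\pi_2M\cong\pi_2M'\cong\mathbb Z[1/2]$. On these groups $t$ acts as $2$ and as $1/2$. The Whitehead product embeds $\pi_2M\otimes\pi_2M'\cong\mathbb Z[1/2]$ in $\pi_3$, and $G$ acts trivially on this subgroup.

Attach a $4$-cell along $[a,b]$. This divides $\pi_3$ by $\mathbb Z[a,b]$. Passing to a homotopy equivalent compact polyhedron $Q$, we obtain $G$-fixed elements $e(j)=2^{-j}[a,b]\in\pi_3Q$ of order $2^j$.

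\emph{(2) The maps.} Let $T=S^1\times D^2\subset\mathbb C^2$, and let $\sigma(z,w)=(z^2,z/2+w/4)$ be the solenoid embedding. It fixes $p_0=(1,2/3)$. Write $\mathcal L(Q)$ for the space of pointed maps $S^2\to Q$. Translation identifies the fundamental group of each of its components with $\pi_3Q$. The quotient $T/\sigma^jT$ is homotopy equivalent to a circle with a $2$-cell attached by degree $2^j$. So there is a map $E^j:T\to\mathcal L(Q)$ that sends $\sigma^jT$ to the constant map and the generator of $\pi_1T$ to $e(j)$.

With $S^2=\mathbb R^2\cup\{\infty\}$, put
\[
X^{\rm I}=(T\times S^2)/(T\times\{\infty\}),\qquad X=X^{\rm I}\vee Q .
\]
Let $D$ be the closed unit disc centered at $(3,0)$, and identify $D/\partial D$ with $S^2$, preserving orientation. On $X^{\rm I}$ define
\[
\varphi(\omega,p,y)=\begin{cases}
(\sigma p,\ 2y/(1-|y|)), & |y|<1,\\
E^{m}(p)(y)\in Q, & y\in D,\\
*, & \text{otherwise.}
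\end{cases}
\]
On $Q$ let $\varphi$ be a fixed pointed self-map, homotopic to the identity, that sends a neighborhood of $*$ to $*$. Let $\psi$ be the deterministic map obtained by replacing the second line by $*$.

\emph{(3) The pairs.} Let $L'$ be the union of $\{|y|\ge5\}$ and a closed neighborhood of $*$ in $Q$ that is mapped to $*$. Then $P'=(X,L')$ is a filtration pair for both maps. The set $B=(T\times\{|y|\le1\})\cup(Q\cap K')$ is a block, because its boundary is mapped to $*$. Let $P$ be the pair given by Lemma \ref{topair}. Since $\varphi=\psi$ on $B$, we have $\varphi_P=\psi_P$.

Suppose that a $\varphi$-orbit lies in $K'$ on $\mathbb Z$ and that $x_k\notin B$. Then $x_k\in T\times D$, and all earlier points lie in $T\times\{|y|<1\}$. So $x_k\in\sigma^jT\times D$ for all $j$, and $x_{k+1}=*$, a contradiction. Hence $P$ and $P'$ are pairs for the same invariant set of $\varphi$.

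For $\psi$, every forward orbit in $K'$ lies in $B$. So $\psi_P$ and $\psi_{P'}$ are strictly equivalent by Theorem \ref{main}(ii). Both maps factor through $X\to X/L'$, so $\psi_{P'}$ and $\varphi_{P'}$ are strictly equivalent to $(X,\psi)$ and $(X,\varphi)$, respectively. It remains to show that these two systems are not equivalent up to homotopy.

\emph{(4) The obstruction.} Define $\eta:T\to\mathcal L(X)$ by $\eta(p)(y)=(p,y)$. Let $\iota\in\pi_3X$ be the image under $\eta$ of the generator of $\pi_1T$. The sphere $\{p_0\}\times S^2$ and $\iota$ give a homology isomorphism, hence a homotopy equivalence, $S^2\vee S^3\to X^{\rm I}$. Therefore
\[
\pi_3X=\mathbb Z[G]\,\iota\oplus\pi_3(S^2\vee Q).
\]
Both maps restrict to self-maps of $S^2\vee Q$ homotopic to the identity. Up to homotopy, $\psi$ turns $\eta$ into $\eta\sigma$, and $\varphi$ turns $\eta$ into the sum $\eta\sigma+E^m$. Write $\bar c$ for the sum of the coefficients of $c\in\mathbb Z[G]$. Then
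\[
\psi_*\iota=2\iota,\qquad \varphi_*(c\iota+u)=2c\iota+u+\bar c\,e(m).
\]
In particular $\varphi_*$ is injective.

Suppose that $r:X_0\to X_n$ is part of an equivalence from $\psi$ to $\varphi$, and write $r_*\iota=c\iota+u$. The triple $(n,c,u)$ is measurable with countably many values. So it has the same value at $\theta^k\omega$ as at $\omega$ for infinitely many $k>0$. For these $k$, the relation $r_k\psi_{0,k}\approx r$ and the injectivity of $\varphi_*$ give
\begin{equation}\label{tors}
(2^k-1)u=\bar c\sum_{j=0}^{k-1}2^je(m_{n+j}).
\end{equation}
Hence $u$ has finite order. Also $\bar c\ne0$. Otherwise $r_*\iota$ would vanish in $H_3(X;\mathbb Q)$, and by \eqref{four} so would some $2^l\iota$.

For $v\ge1$, the probability that $m_j-j=v$ for two different $j\ge0$ is at most $\mathbb P(m\ge v)^2=v^{-2}$. So almost surely this happens for only finitely many $v$. By \eqref{heavy}, the maximum of $m_j-j$ over $0\le j<k$ tends to infinity and is attained exactly once for large $k$. The same holds for every shift of $\omega$. Therefore the order of the right side of \eqref{tors} tends to infinity. The order of the left side divides that of $u$, a contradiction.
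\end{example}

The map in the last example is not invertible. We do not know whether suspension is needed for random homeomorphisms of manifolds, or whether a single suspension suffices in Theorem \ref{main}(i).

\end{document}
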